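\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathbb D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\textsc{On the formation of Taylor columns around solids\\ moving in a fast rotating viscous fluid}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
We study the $3$-D Navier--Stokes--Coriolis equations around moving solids in a bounded tank, at fixed viscosity and vanishing Rossby number $\eps$. We prove that each solid carries along the whole column of fluid above and below it, as observed by Taylor in 1923. We treat two problems. In the first one, a convex solid is towed horizontally and the fluid adheres to all boundaries. Leray solutions then converge to a rigid column surrounded by a planar potential flow, which justifies the formal solution of Jacobs (1964) for the nonlinear equations. We also compute the drag, which is of order $\eps^{-1/2}$. In the second problem, several solids of arbitrary shape move freely between lids with Navier friction. The velocity converges strongly and globally in time, regardless of collisions. For neutrally buoyant solids, the limit is the $2$-D fluid--rigid body system for their shadows, whereas an isolated heavier or lighter solid is pinned in place. The initial data are large and ill-prepared.

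\paragraph*{2020 Mathematics Subject Classification:} 35Q35 (primary); 35B25, 76U05, 74F10, 76D10 (secondary).

\paragraph*{Keywords:} Taylor column; Coriolis force; low Rossby number; fluid--rigid body interaction; Ekman layer; ill-prepared data.

\section{Introduction}

A viscous incompressible fluid of unit density fills a rotating tank $\Omega=D\times(0,1)$, where $D\subset\R^2$ is a bounded Lipschitz domain. It surrounds moving solids $S_1(t),\dots,S_N(t)$. In the rotating frame, the equations read
\begin{equation}\label{NSC}
\begin{cases}
\partial_tu+\dv(u\otimes u)+\dfrac1\eps\,e_3\times u+\dfrac1\eps\nabla p=\nu\Delta u+f&\text{in }\cF(t):=\Omega\setminus\bigcup_i\ov{S_i(t)},\\
\dv u=0&\text{in }\cF(t),\\
u=r_i(t)&\text{on }\partial S_i(t),\\
u=0&\text{on }\partial D\times(0,1).
\end{cases}
\end{equation}
Here $\eps$ is the Rossby number, $\nu>0$ is fixed, and $r_i(t)$ is the rigid velocity field of the $i$-th solid, by which we extend $u$ to $S_i(t)$. We complete \eqref{NSC} in two ways.
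\begin{itemize}
\item In the \emph{towed problem}, there is one solid, with a prescribed horizontal translation. Moreover, $f=0$, and $u=0$ on the lids $\Gamma=D\times\{0,1\}$.
\item In the \emph{free problem}, the solids obey Newton's laws in the rotating frame. On the lids we impose Navier's condition $u_3=0$, $\nu\partial_nu_h+\beta u_h=0$, with $\beta\ge0$.
\end{itemize}
Our aim is to find the motion of the fluid and of the solids in the limit $\eps\to0^+$.

\subsection{Physical background}

Proudman \cite{P} and Taylor \cite{T17} noticed that slow steady motions of a rotating fluid do not vary along the axis of rotation. This seems incompatible with the presence of a three-dimensional body. Taylor \cite{T23} examined the question experimentally, by towing a short obstacle across a rotating tank. He found that the fluid in the circumscribed vertical cylinder travels with the obstacle, and that the rest of the fluid goes round this cylinder as if it were solid. Deriving this \emph{Taylor column} from the equations of motion is known as the Taylor column problem.

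The towed problem models this experiment. Since $\nu$ is fixed, the Ekman number $E=\nu\eps$ satisfies $\eps\ll E^{1/2}$, which is the regime of the classical viscous theory. Friction in the Ekman layers on no-slip lids is then of order $\eps^{-1/2}$, and it is expected to stop a free solid at once. This is why we use Navier's condition in the free problem. The centrifugal force is absorbed in the pressure. This is exact in the towed problem and for solids of unit density; for other free solids it is the usual $f$-plane approximation.

\subsection{Previous results on Taylor columns and rotating fluids}

Jacobs \cite{J} treated the steady linearised problem between two plates by formal boundary layer analysis. For a thick body, this theory predicts a stagnant column, an irrotational flow outside it, and a drag due to Ekman friction. Moore and Saffman \cite{MS} showed by similar methods that the answer is different for a thin disc. The expansions involve nested shear layers of widths $E^{1/3}$ and $E^{1/4}$ on the side of the column \cite{St}, and Ekman layers which degenerate at the equator of the body. We refer to \cite{BST,Gr} for accounts of this literature.

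The rigorous theory of fast rotating fluids is presented in the book \cite{CDGG}. Ekman layers on flat plates were justified by Grenier and Masmoudi \cite{GM} and by Masmoudi \cite{M}. Bresch, Desjardins and G\'erard-Varet \cite{BDG} treated bounded cylinders with anisotropic viscosity, under geometric and spectral assumptions. Closest to our setting are the works of Chemin, Fanelli and Gallagher \cite{CFG} and of Jia, Du and Guo \cite{JDG}, on flows over a fixed smooth topography. None of these works allows an immersed body, fixed or moving.

Without rotation, weak solutions for solids in a viscous fluid are well understood \cite{FS,SST,F,GS}. To our knowledge, their fast rotation limit has not been studied, and Jacobs' solution has not been justified.

\subsection{Overview of the results and of the method}

Theorem \ref{t:tow} justifies Jacobs' solution, with its Ekman spirals and its drag, for all Leray solutions of the towed problem. Theorems \ref{t:col} and \ref{t:dyn} show that free solids carry columns too, and give the limit dynamics. We construct no approximate solution. We work with weak compactness and with the structure of the wave equations, in the spirit of \cite{LM,GSR}.

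The first difficulty is that ill-prepared data generate inertial waves in a moving, possibly unknown, domain. We show that a wave of class $H^1$ which is rigid on the solids satisfies the vorticity equation \emph{across} them. The solids thus disappear from the problem, and we are left with a wave of compact support in an infinite slab, which must vanish. The principle that no-slip walls destroy fast waves is known from \cite{DGLM,BDG}. Here it requires no assumption on the geometry or on the spectrum.

The second difficulty is that the dissipation in the towed problem is of order $\eps^{-1/2}$, and the limit flow is discontinuous. We read the interior flow from the Ekman layers on the two flat lids, using test functions cut off at distance $\eps^{1/3}$ from all the other singular surfaces. The energy inequality then forces the limit to minimise the Ekman dissipation. The shear layers and the layer on the body never have to be described.

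\medbreak
Section \ref{s:res} contains the assumptions and the statements. In Section \ref{s:ub} we derive uniform bounds and prove that the waves vanish. We pass to the limit in the towed problem in Section \ref{s:tow}, and in the free problem in Section \ref{s:free}. Weak solutions of the free problem are constructed in the appendix.

\subsubsection*{Notation and conventions}

We write $x=(x_h,x_3)$, $(w_1,w_2)^\perp=(-w_2,w_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\langle w\rangle=\int_0^1w\,dx_3$. The symmetric gradient is $\DD w$. A \emph{rigid field} has the form $x\mapsto\xi+\omega\times x$. A field is \emph{planar} if it is horizontal and independent of $x_3$; we identify it with a field on $\R^2$. We set $Pw=w-(\langle w_h\rangle,0)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm in space, and $L^p_T(X)=L^p(0,T;X)$. Constants may depend on $T$ and on fixed test functions, but not on $\eps$.

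Velocities are extended by zero to the slab $\Lambda=\R^2\times(0,1)$, and
\[
V=\big\{w\in H^1(\Lambda;\R^3):\ \dv w=0,\ \ w=0\text{ outside }\Omega,\ \ w_3=0\text{ on }\partial\Lambda\big\}.
\]
By \emph{reflection} we mean the $2$-periodic extension in $x_3$ for which $w_h$ is even and $w_3$ is odd. It shows that $2\int\DD v:\DD w=\int\nabla v:\nabla w$ on $V$. Since $e_3\times\nabla^\perp\psi=-\nabla\psi$ for $\psi=\psi(x_h)$, we have
\begin{equation}\label{cancel}
\int_\Omega(e_3\times v)\cdot w=0\qquad\text{if $v,w\in V$ and one of them is planar.}
\end{equation}

\section{Main assumptions and results}\label{s:res}

\subsection{Geometry and initial data}

The initial solids $S_i$ are connected Lipschitz open sets, whose closures are disjoint and contained in $\Omega$. The \emph{shadow} $\Sigma_i(t)\subset D$ is the projection of $S_i(t)$ on the horizontal plane. The initial velocities $(u_{0,\eps})_\eps$ form any bounded family in $L^2(\Omega)$.

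In the towed problem we drop the index $i$, and we assume that
\begin{equation}\label{equator}
S\text{ is convex},\qquad \Sigma\times\{z_0\}\subset S\quad\text{for some }z_0\in(0,1).
\end{equation}
This covers balls, upright ellipsoids and short upright cylinders. The motion is $S(t)=S+a(t)$, where $a\in C^\infty(\R_+;\R^2)$, $a(0)=0$ and $\ov{\Sigma(t)}\subset D$ for all $t$.

In the free problem the shapes are arbitrary, and the shadows may overlap. The solid $S_i$ has a constant density $\rho_i>0$, and we call it \emph{neutral} if $\rho_i=1$. We denote by $c_i$ its initial centre of mass, and we set $J_i=\int_{S_i}(x-c_i)\otimes(x-c_i)\,dx$. We assume that $u_{0,\eps}\rightharpoonup u_0$ in $L^2$, and that the forces satisfy $f_\eps\rightharpoonup f$ in $L^2_T(L^2)$ for all $T$.

\subsection{Finite energy weak solutions}

We begin with the towed problem. Let $\xi:\R_+\to\R^2$ be smooth. A \emph{lifting} of $\xi$ is a smooth divergence-free field $b(t,x)$ which equals $\xi(t)$ near $\{x\in\ov{S(t)}\}$ and which, on bounded time intervals, is supported in a compact subset of $\Omega$. We set
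\[
\cR^T_\eps(u,b)=\int_0^T\!\!\int_\Omega\Big(-u\cdot\partial_tb-u\otimes u:\nabla b+\frac1\eps(e_3\times u)\cdot b+\nu\nabla u:\nabla b\Big).
\]

\begin{defi}\label{d:tow}
A field $u$ is a \emph{Leray solution of the towed problem} if:
\begin{itemize}
\item[(i)] $u\in L^\infty_T(L^2)\cap L^2_T(H^1_0(\Omega))$ for all $T$, $\dv u=0$, and $u=\dot a(t)$ on $S(t)$;
\item[(ii)] $\cR_\eps^\infty(u,\varphi)=\int u_{0,\eps}\cdot\varphi(0)$ for all liftings $\varphi$ of $0$ with bounded support in time;
\item[(iii)] for every lifting $b$ of $\dot a$ and almost every $T$,
\begin{equation}\label{entow}
\frac12\|u(T)\|^2+\nu\int_0^T\|\nabla u\|^2\le\frac12\|u_{0,\eps}\|^2+\int u(T)\cdot b(T)-\int u_{0,\eps}\cdot b(0)+\cR_\eps^T(u,b).
\end{equation}
\end{itemize}
\end{defi}

Inequality \eqref{entow} is the usual energy inequality for $u-b$. By (ii), its right-hand side does not depend on $b$. Such solutions are obtained by the classical penalty method of Fujita and Sauer \cite{FS}, the Coriolis term being bounded and skew-symmetric. The horizontal \emph{towing force} is the distribution $\mathsf F_\eps$ defined by
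\[
\langle\mathsf F_\eps,\xi\rangle=\cR_\eps^\infty(u,b),\qquad \xi\in C_c^\infty((0,\infty);\R^2),
\]
where $b$ is any lifting of $\xi$ with compact time support in $(0,\infty)$. For smooth flows, this is the force which must be applied to a neutral solid to keep it on its path.

\begin{defi}\label{d:free}
A \emph{finite energy weak solution of the free problem} consists of a field $u$ and of locally Lipschitz paths $g_i(t)$ of rigid displacements of $\R^3$, with $g_i(0)=\mathrm{Id}$, such that:
\begin{itemize}
\item[(i)] the sets $S_i(t)=g_i(t)S_i$ are disjoint and contained in $\Omega$;
\item[(ii)] $u\in L^\infty_T(L^2)\cap L^2_T(V)$ for all $T$, and $u=r_i:=\dot g_i\circ g_i^{-1}$ on $S_i(t)$;
\item[(iii)] with $\rho=1+\sum_i(\rho_i-1)\one_{S_i(t)}$ and $\rho^0=\rho(0)$, we have
\begin{multline}\label{weak}
\int_0^\infty\!\!\int_\Omega\Big(-\rho u\cdot\partial_t\varphi-u\otimes u:\DD\varphi+\frac\rho\eps(e_3\times u)\cdot\varphi+\nu\nabla u:\nabla\varphi-f_\eps\cdot\varphi\Big)\\
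+\beta\int_0^\infty\!\!\int_\Gamma u\cdot\varphi=\int_\Omega\rho^0u_{0,\eps}\cdot\varphi(0)
\end{multline}
for all $\varphi\in C_c^\infty([0,\infty)\times D\times[0,1])$ such that $\varphi(t)\in V$ and $\DD\varphi=0$ near $\{x\in\bigcup_i\ov{S_i(t)}\}$;
\item[(iv)] for almost every $T$,
\begin{equation}\label{enfree}
\frac12\int\rho|u|^2(T)+\int_0^T\Big(\nu\|\nabla u\|^2+\beta\int_\Gamma|u|^2\Big)\le\frac12\int\rho^0|u_{0,\eps}|^2+\int_0^T\!\!\int f_\eps\cdot u.
\end{equation}
\end{itemize}
\end{defi}

This is the formulation of \cite{F}, which allows collisions. Since our boundary conditions are different, we prove existence in the appendix.

\subsection{Statement of the results}

For $\xi\in\R^2$, let $\cU_\xi(t)$ be the element of least $L^2$ norm in
\[
\mathcal A_\xi(t)=\big\{y\in L^2(\R^2;\R^2):\ \dv y=0,\ \ y=0\text{ outside }D,\ \ y=\xi\text{ on }\Sigma(t)\big\}.
\]
In $D\setminus\ov{\Sigma(t)}$, it is the potential flow without circulation around a cylinder moving with velocity $\xi$. The \emph{virtual mass} of this cylinder is the symmetric matrix defined by $M(t)\xi\cdot\xi=\|\cU_\xi(t)\|^2$. We write $\cU(t)=\cU_{\dot a(t)}(t)$.

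To describe the boundary layers, we identify $\R^2$ with $\mathbb C$, so that $w^\perp=iw$. We set $\kappa=(1+i)/\sqrt{2\nu}$ and
\[
U_\eps^-(t,x_h,z)=u_{\eps,h}(t,x_h,\sqrt\eps z),\qquad U_\eps^+(t,x_h,z)=u_{\eps,h}(t,x_h,1-\sqrt\eps z).
\]

\begin{thm}\label{t:tow}
Assume \eqref{equator}, and let $(u_\eps)_\eps$ be Leray solutions of the towed problem. As $\eps\to0^+$, the whole family satisfies, for all $T,R>0$:
\begin{itemize}
\item[(1)] $u_\eps\to(\cU,0)$ in $\mathcal D'((0,\infty)\times\Lambda)$;
\item[(2)] $U^\pm_\eps\to(1-e^{-\kappa z})\,\cU$ strongly in $L^2\big((0,T)\times D;H^1(0,R)\big)$;
\item[(3)] the dissipation and the towing force obey
\[
\sqrt\eps\,\nu\int_0^T\|\nabla u_\eps\|^2\to\sqrt{2\nu}\int_0^TM\dot a\cdot\dot a,\qquad
\sqrt\eps\,\mathsf F_\eps\to\sqrt{2\nu}\,M\dot a\quad\text{in }\mathcal D'(0,\infty).
\]
\end{itemize}
\end{thm}

Thus the leading drag depends on the solid only through its shadow. For a ball of radius $R$ crossing the axis of a circular tank of radius $L$, one finds $M=2\pi R^2L^2(L^2-R^2)^{-1}\,\mathrm{Id}$.

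We turn to the free problem. A displacement is called \emph{planar} if it is composed of a horizontal translation and a rotation about a vertical axis.

\begin{thm}\label{t:col}
Let $(u_\eps,g_{i,\eps})$ be finite energy weak solutions of the free problem, with $\eps\to0^+$. There are a planar field $u$ and planar displacements $g_i(t)$ such that, along a subsequence and for all $T>0$:
\begin{itemize}
\item[(1)] $g_{i,\eps}\to g_i$ uniformly on $[0,T]$;
\item[(2)] $u_\eps\to u$ weakly in $L^2_T(V)$, and strongly in $L^p_T(L^2)$ for all $p<\infty$;
\item[(3)] $u(t)=r_i(t):=\dot g_i\circ g_i^{-1}$ on the whole column $\Sigma_i(t)\times(0,1)$, where $\Sigma_i(t)=g_i(t)\Sigma_i$;
\item[(4)] the bounded solution of $\partial_td_\eps+\dv(d_\eps u_\eps)=0$ with $d_\eps(0)=\one_{\Sigma_i\times(0,1)}$ converges to $\one_{\Sigma_i(t)\times(0,1)}$ in $C([0,T];L^1)$.
\end{itemize}
\end{thm}

Item (4) says that dye placed in a column stays in it. To state the limit equations, let $T_*\in[0,\infty]$ be the first time at which the closed limit shadow of a \emph{non-neutral} solid meets $\partial D$ or another closed shadow. In particular, $T_*=\infty$ when all solids are neutral. We define spaces of planar rigid fields by
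\[
\mathfrak g_i=\begin{cases}
\text{all planar rigid fields}&\text{if }\rho_i=1,\\
\R\,(x_h-c_{i,h})^\perp&\text{if $\rho_i\ne1$ and $J_i$ is a multiple of }\mathrm{Id},\\
\{0\}&\text{otherwise.}
\end{cases}
\]
A non-neutral solid is \emph{exceptional} if $J_i$ is not a multiple of $\mathrm{Id}$ but has $e_3$ as an eigenvector. For any given shape, this occurs only for a null set of initial orientations.

\begin{thm}\label{t:dyn}
In the setting of Theorem \ref{t:col}, let $\rho=1+\sum_i(\rho_i-1)\one_{g_i(t)S_i}$.
\begin{itemize}
\item[(1)] If $\rho_i\ne1$ and $T<T_*$, the centre of mass $c_i^\eps(t)=g_{i,\eps}(t)c_i$ satisfies $|c^\eps_{i,h}(t)-c_{i,h}|\le C\eps$ on $[0,T]$.
\item[(2)] If $S_i$ is not exceptional, then $r_i(t)\in\mathfrak g_i$ for almost every $t<T_*$.
\item[(3)] Let $\varphi\in C_c^\infty([0,T_*)\times D;\R^2)$ be divergence-free, with $\DD\varphi=0$ near $\{x_h\in\bigcup_i\ov{\Sigma_i(t)}\}$ and $\varphi(t)|_{\Sigma_i(t)}\in\mathfrak g_i$ for all $i$. Then
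\begin{multline}\label{limit}
\int_0^{T_*}\!\!\int_D\Big(-\langle\rho\rangle u\cdot\partial_t\varphi-u\otimes u:\DD\varphi+\nu\nabla u:\nabla\varphi+\big(2\beta u-\langle f_h\rangle\big)\cdot\varphi\Big)\\=\int_D\langle\rho^0u_{0,h}\rangle\cdot\varphi(0).
\end{multline}
\end{itemize}
\end{thm}

\begin{rmk}
For neutral solids, \eqref{limit} is the weak form of the $2$-D fluid--rigid body system for the bodies $\Sigma_i$, with friction $2\beta$, and it holds for all times. Before $T_*$, a non-neutral ball or cube can only spin about a fixed vertical axis, and a generic non-neutral solid does not move at all. We do not determine the spin of an exceptional solid. Nor do we study uniqueness for \eqref{limit}; see \cite{GS} for one smooth body before collision.
\end{rmk}

\section{Uniform bounds and convergence properties}\label{s:ub}

From now on, $\eps$ runs through a sequence tending to zero, and we extract subsequences without relabelling. We set $\delta=\sqrt\eps$.

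\subsection{Uniform bounds}

\paragraph{The towed problem.}
Since $u_\eps$ vanishes on the lids, Poincar\'e's inequality gives
\begin{equation}\label{layer}
\|u_\eps\|_{L^2(\{\min(x_3,1-x_3)<R\delta\})}\le R\delta\,\|\nabla u_\eps\|.
\end{equation}
We call \emph{profile} a smooth function $\chi$ on $\R_+$ which vanishes near $0$ and equals $1$ near infinity. A \emph{planar lifting} of $\xi$ is a smooth divergence-free planar field $\varphi$, compactly supported in $D$ on bounded time intervals, and equal to $\xi(t)$ near $\{x_h\in\ov{\Sigma(t)}\}$. One is obtained by cutting off a linear stream function. For small $\eps$,
\begin{equation}\label{beps}
b_\eps=\theta_\eps(x_3)\,\varphi(t,x_h),\qquad\theta_\eps(x_3)=\chi(x_3/\delta)\,\chi((1-x_3)/\delta),
\end{equation}
is then a lifting of $\xi$. By \eqref{cancel}, we may replace $b_\eps$ by $(\theta_\eps-1)\varphi$ in the Coriolis term. Hence \eqref{layer} yields
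\begin{equation}\label{bterms}
\begin{gathered}
\frac1\eps\Big|\int(e_3\times u_\eps)\cdot b_\eps\Big|+\Big|\int\nabla u_\eps:\nabla b_\eps\Big|\le C\delta^{-1/2}\|\nabla u_\eps\|,\\
\Big|\int u_\eps\otimes u_\eps:\nabla b_\eps\Big|\le C\|u_\eps\|^2+C\delta\|\nabla u_\eps\|^2.
\end{gathered}
\end{equation}
We insert these bounds in \eqref{entow}, with $\xi=\dot a$. For small $\eps$, Young's inequality and Gr\"onwall's lemma give
\begin{equation}\label{ubtow}
\|u_\eps\|_{L^\infty_T(L^2)}+\|\nabla u_\eps\|_{L^2_T(L^2)}\le C\delta^{-1/2}.
\end{equation}

\paragraph{The free problem.}
By \eqref{enfree}, $(u_\eps)$ is bounded in $L^\infty_T(L^2)\cap L^2_T(V)$. Rigid fields form a finite-dimensional space, so the $r_{i,\eps}$ are bounded on $[0,T]$ and the $g_{i,\eps}$ are uniformly Lipschitz. After extraction, $u_\eps\rightharpoonup u$ in $L^2_T(V)$ and $g_{i,\eps}\to g_i$ uniformly on $[0,T]$, for all $T$.

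From now on, $S_{i,\eps}(t)=g_{i,\eps}(t)S_i$, while $S_i(t)$, $\Sigma_i(t)$ and $\cF(t)$ refer to the limit displacements. As $|\partial S_i|=0$, the indicator functions of the solids, and hence the densities, converge in $C([0,T];L^q)$ for all $q<\infty$. So the $S_i(t)$ are disjoint subsets of $\Omega$, and $u=r_i$ on $S_i(t)$.

\paragraph{A common notation.}
We set $v_\eps=\delta^{1/2}u_\eps$ in the towed problem, and $v_\eps=u_\eps$ in the free one. In both cases, $(v_\eps)$ is bounded in $L^\infty_T(L^2)\cap L^2_T(V)$. We call $t>0$ \emph{regular} if, for every $\eps$ in our sequence, $t$ is a Lebesgue point of $v_\eps:\R_+\to L^2$, and $v_\eps(t)$ belongs to $V$ and is rigid on each $S_{i,\eps}(t)$. Almost every time is regular.

Let $t$ be regular, and let $\varphi\in C_c^\infty(\cF(t))$ be divergence-free. If $\eps$ and $\tau>0$ are small, the solids do not meet the support of $\varphi$ at times close to $[t,t+\tau]$. If $t+\tau$ is regular, the weak formulation gives
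\begin{equation}\label{local}
\Big|\int\big(v_\eps(t+\tau)-v_\eps(t)\big)\cdot\varphi+\frac1\eps\int_t^{t+\tau}\!\!\!\int(e_3\times v_\eps)\cdot\varphi\Big|\le C\tau^{1/2}+C\eps^{-1/4}\tau.
\end{equation}
In the free problem, the last term is absent, and \eqref{local} also holds for $\varphi=\nabla^\perp\psi$ with $\psi\in C_c^\infty(D\setminus\bigcup_i\ov{\Sigma_i(t)})$.

\subsection{The singular part of the equations}

In this subsection, $B_1,\dots,B_N\subset\Omega$ are disjoint connected Lipschitz open sets, which may touch one another. We denote by $V_B$ the space of fields of $V$ which are rigid on each $B_i$. The first lemma removes the solids from the vorticity equation.

\begin{lemma}\label{l:across}
Assume that the $\ov{B_i}$ do not meet $\partial\Lambda$. If $v,w\in V_B$ satisfy $\curl v=\partial_3w$ in $\Omega\setminus\bigcup_i\ov{B_i}$, then $\curl v=\partial_3w$ in $\Lambda$.
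\end{lemma}

\begin{proof}
The field $G=\curl v-\partial_3w\in L^2(\Lambda)$ is divergence-free. It is constant on each $B_i$, and it vanishes almost everywhere outside their union. Put two indices in the same class if $(v,w)$ is given by the same pair of rigid fields on both sets. Let $E_k$ be the union of the sets in the $k$-th class, so that $G=\sum_k\gamma_k\one_{E_k}$ with $\gamma_k\in\R^3$.

For a function of class $H^1$, $\mathcal H^2$-almost every point is a Lebesgue point \cite[Sections 4.7 and 4.8]{EG}. Since $B_i$ has positive lower density at each of its boundary points, the Lebesgue values of $v$ and $w$ on $\partial B_i$ are those of the corresponding rigid fields. Two distinct rigid fields agree at most on a line. Therefore $\mathcal H^2(\partial B_i\cap\partial B_j\cap\Lambda)=0$ when $i$ and $j$ are in different classes.

The measures $\nabla\one_{E_k}$ are thus mutually singular in $\Lambda$, and $\dv G=0$ implies
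\begin{equation}\label{cyl}
\gamma_k\cdot\nabla\one_{E_k}=0\quad\text{in }\Lambda,\qquad\text{for every }k.
\end{equation}
As $\ov{E_k}$ is a compact subset of $\Lambda$, we can test \eqref{cyl} with $\gamma_k\cdot x$. This gives $|\gamma_k|^2|E_k|=0$.
\end{proof}

Next, an inertial wave in the slab cannot keep a bounded support.

\begin{lemma}\label{l:wave}
Let $w\in V$ and $W\in L^2(0,1;V)$ satisfy, for almost every $s$,
\begin{equation}\label{wave}
\curl\big(W(s)-w\big)=\partial_3\int_0^sW(\sigma)\,d\sigma\qquad\text{in }\Lambda.
\end{equation}
Then $Pw=0$.
\end{lemma}

\begin{proof}
By reflection, \eqref{wave} holds on $\R^2\times(\R/2\mathbb Z)$, where $P$ removes the mean in $x_3$. On divergence-free $L^2$ fields with zero vertical mean, the operator $\mathcal L=(-\Delta)^{-1}\partial_3\curl$ is bounded, and $\mathcal L^2=(-\Delta)^{-1}\partial_3^2$. Taking the curl of \eqref{wave}, we find $PW(s)=Pw+\mathcal L\int_0^sPW$, that is, $PW(s)=e^{s\mathcal L}Pw$. These fields vanish for $x_h\notin D$. Differentiating at $s=0$, we see that so do all the $\mathcal L^jPw$.

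Let $w_k(x_h)$ be the coefficient of $e^{i\pi kx_3}$ in $w$, with $k\ne0$, and let $K=(\pi^2k^2-\Delta_h)^{-1}$. All the $K^jw_k$, $j\ge0$, vanish outside $D$. Their closed span $E\subset L^2(\R^2)$ is invariant under $K$. The restriction of $K$ to $E$ is self-adjoint, and it is compact by Rellich's theorem. If $E\ne\{0\}$, it has an eigenvector. But $\Delta_h$ has no eigenvector in $L^2(\R^2)$. Hence $w_k=0$.
\end{proof}

The third lemma will give time compactness of the planar part.

\begin{lemma}\label{l:planar}
Let $z\in V_B$ be planar, and curl-free outside the closed shadows of the $B_i$. Then $z=0$.
\end{lemma}

\begin{proof}
Let $A_i$ be the shadow of $B_i$. It is open and connected, and $z$ coincides on it with a planar rigid field $z_i$. For $x\in\ov{B_i}$ and small $r$, the set $B_i\cap B(x,r)$ contains a ball of radius $cr$. By projection, $A_i$ has the same property. So $\partial A_i$ has no point of density, and $|\partial A_i|=0$.

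Let $A$ be the union of those $\ov{A_i}$ for which $z_i\not\equiv0$. Outside $A$, the field $z$ is divergence-free and curl-free, hence analytic. It therefore vanishes in the unbounded component $O$ of $\R^2\setminus A$. It remains to show that $A$ is empty.

If it is not, then $\partial O\subset A$ is infinite. A nonzero planar rigid field has at most one zero, so there are $i$ and $x_0\in\partial O\cap\ov{A_i}$ with $z_i(x_0)\ne0$. Both $O$ and $A_i$ are connected. Hence every small circle $C_r$ centred at $x_0$ contains an arc where $z=0$ and an arc where $|z|\ge|z_i(x_0)|/2$. This gives $2\pi r\int_{C_r}|\nabla z|^2\ge|z_i(x_0)|^2/4$ for almost all small $r$, which contradicts $\nabla z\in L^2$.
\end{proof}

\subsection{Strong convergence of the velocities}

The following observation allows us to apply these lemmas at each fixed time, with no uniformity with respect to the position of the solids.

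\begin{lemma}\label{l:slice}
Let $X$ and $Y$ be Hilbert spaces, let $Q:X\to Y$ be linear and compact, and let $(z_n)$ be bounded in $L^2_T(X)$. Assume that, for almost every $t$, every weak limit $z$ of a subsequence of $(z_n(t))$ satisfies $Qz=0$. Then $Qz_n\to0$ in $L^1_T(Y)$.
\end{lemma}

\begin{proof}
For $m>0$, the functions $\|Qz_n(t)\|_Y\one_{\{\|z_n(t)\|_X\le m\}}$ are uniformly bounded. By compactness of $Q$, they tend to zero almost everywhere, hence in $L^1$. The remaining times contribute at most $C/m$ to the $L^1$ norm.
\end{proof}

\begin{prop}\label{p:waves}
In both problems, $Pv_\eps\to0$ in $L^2_T(L^2)$ for all $T$, and the limit displacements are planar. In the towed problem,
\begin{equation}\label{small}
\delta\int_0^T\|u_\eps\|^2\to0.
\end{equation}
\end{prop}

\begin{proof}
First let $T$ be such that the $\ov{S_i(t)}$ avoid $\partial\Lambda$ for $t\le T$. We set
\[
z_\eps(t)=\big(v_\eps(t),\ s\mapsto v_\eps(t+\eps s)\big)\in X:=V\times L^2(0,1;V).
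\]
By Fubini's theorem, $(z_\eps)$ is bounded in $L^2_T(X)$. Fix a regular time $t<T$, and let $(w,W)$ be the weak limit of a subsequence of $(z_\eps(t))$.

Every compact subset of $B_i:=S_i(t)$ lies in $S_{i,\eps}(t+\eps s)$ for small $\eps$ and all $s\in[0,1]$. Hence $w$ and almost all the $W(s)$ belong to $V_B$. We now use \eqref{local} with $\tau=\eps s$ and $\varphi=\curl\Theta$, where $\Theta$ runs through a countable dense subset of $C_c^\infty(\cF(t))$. Since $\curl(e_3\times W)=-\partial_3W$, the limit is equation \eqref{wave} in $\cF(t)$. Lemma \ref{l:across} extends it to $\Lambda$, and Lemma \ref{l:wave} gives $Pw=0$.

By Lemma \ref{l:slice} with $Q(w,W)=Pw\in L^2$, we obtain $Pv_\eps\to0$ in $L^1_T(L^2)$. The bound in $L^\infty_T(L^2)$ gives convergence in $L^2_T(L^2)$.

In the free problem, it follows that $u$, the $r_i$ and the $g_i$ are planar on $[0,T]$. So the distance from the limit solids to $\partial\Lambda$ stays constant as long as it is positive. By continuity it never vanishes, and every $T$ is allowed.

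In the towed problem, the trace of $Pv_\eps$ on $x_3=0$ is $-\langle v_{\eps,h}\rangle$. Hence $\|\langle v_{\eps,h}\rangle\|^2\le C\|Pv_\eps\|\,\|Pv_\eps\|_{H^1}$, which tends to zero in $L^1(0,T)$. This proves \eqref{small}.
\end{proof}

\begin{prop}\label{p:strong}
In the free problem, $u_\eps\to u$ in $L^p_T(L^2)$ for all $p<\infty$ and all $T$.
\end{prop}

\begin{proof}
A bounded subset of $L^2_{T+1}(V)$ on which time translations are uniformly continuous in $L^1_T(L^2)$ is relatively compact in the latter space \cite[Theorem 3]{Si}. In view of the bound in $L^\infty_T(L^2)$, it is enough to prove this uniform continuity. If it fails, there are $\eps_n\to0$ and $\tau_n\to0^+$ such that
\[
z_n(t)=u_{\eps_n}(t+\tau_n)-u_{\eps_n}(t)
\]
stays away from $0$ in $L^1_T(L^2)$. By Proposition \ref{p:waves}, we may assume that $Pz_n(t)\to0$ in $L^2$ for almost every $t$.

Fix such a $t$, with $t$ and all the $t+\tau_n$ regular. Let $z$ be a weak limit in $V$ of a subsequence of $(z_n(t))$. It is planar, and rigid on each $S_i(t)$. We apply \eqref{local} with $\varphi=\nabla^\perp\psi$, where $\psi\in C_c^\infty(D\setminus\bigcup_i\ov{\Sigma_i(t)})$. The Coriolis term vanishes by \eqref{cancel}, so $|\int z_n(t)\cdot\varphi|\le C\tau_n^{1/2}$. Hence $z$ is curl-free outside the closed shadows, and $z=0$ by Lemma \ref{l:planar}. Lemma \ref{l:slice}, applied to the embedding $V\subset L^2$, gives a contradiction.
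\end{proof}

\section{Convergence: the towed solid}\label{s:tow}

In this section we prove Theorem \ref{t:tow}. The limits will be uniquely identified, so it is enough to argue along subsequences.

\subsection{The Ekman layers and the interior flow}

The bound \eqref{ubtow} gives no weak limit for $u_\eps$ itself, but it gives one in the layers. Indeed, $U_\eps^\pm$ vanishes at $z=0$, and for $R\delta\le1/2$,
\begin{equation}\label{resc}
\sum_\pm\int_0^T\!\!\int_D\int_0^R|\partial_zU^\pm_\eps|^2\le\delta\int_0^T\|\nabla u_\eps\|^2\le C.
\end{equation}
We may thus assume that $U_\eps^\pm\rightharpoonup U^\pm$ in $L^2((0,T)\times D;H^1(0,R))$ for all $T$ and $R$. The limits vanish at $z=0$, and $\partial_zU^\pm\in L^2((0,T)\times D\times\R_+)$.

Up to a null set, the space-time fluid region is the union of the open sets
\[
G^0=\big\{x_h\in D\setminus\ov{\Sigma(t)}\big\},\qquad G^\pm=\big\{x_h\in\Sigma(t),\ \pm(x_3-z_0)>0,\ x\notin\ov{S(t)}\big\}.
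\]
By \eqref{equator}, each point of $G^0\cup G^-$ is joined to the lower lid by a vertical segment in the fluid. The same holds for $G^0\cup G^+$ and the upper lid.

\begin{prop}\label{p:match}
There are planar fields $u^\pm\in L^2_{\rm loc}(\R_+;L^2(D))$ such that
\begin{equation}\label{ekman}
(U^\pm)^\perp-\nu\partial_z^2U^\pm=(u^\pm)^\perp,\qquad U^\pm=(1-e^{-\kappa z})\,u^\pm.
\end{equation}
Moreover, $\one_Gu_\eps\to\one_G(u^\pm,0)$ in $\mathcal D'((0,\infty)\times\Lambda)$ for $G=G^0$ and for $G=G^\pm$.
\end{prop}

\begin{proof}
We treat the lower lid. Let $G$ be $G^0$ or $G^-$, and let $\Psi\in C_c^\infty((0,T)\times\Lambda;\R^2)$.

\medbreak\noindent\textbf{Step 1: truncation.}
Set $\ell=\eps^{1/3}$ and $Z(t)=\partial S(t)\cup\big((\partial\Sigma(t)\cup\partial D)\times[0,1]\big)$. The $\ell$-neighbourhood of $Z(t)$ has volume $O(\ell)$. Choose a smooth function $\eta_\eps(t,x)\in[0,1]$ which vanishes near $Z(t)$, equals $1$ outside this neighbourhood, and satisfies $|\nabla^k_{t,x}\eta_\eps|\le C\ell^{-k}$ for $k\le2$. We define
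\[
\Psi_\eps=\eta_\eps\one_G\Psi\in C^\infty_c(G),\qquad I_\eps(t,x)=\int_{x_3}^1\Psi_\eps(t,x_h,y)\,dy.
\]
By Minkowski's inequality, uniformly in time,
\begin{equation}\label{Ibounds}
|I_\eps|+\ell\,|\nabla_{t,x}I_\eps|\le C,\qquad\|\nabla^2_{t,x}I_\eps\|_{L^p(\Omega)}\le C\ell^{1/p-2}\quad(1\le p\le2).
\end{equation}
The embedding $H^1\subset L^6$ and \eqref{ubtow} show that the truncation is harmless:
\begin{equation}\label{trunc}
\iint|u_\eps|\,|\one_G\Psi-\Psi_\eps|\le C\delta^{-1/2}\ell^{5/6}=C\eps^{1/36}.
\end{equation}

\medbreak\noindent\textbf{Step 2: the horizontal components.}
Let $\chi$ be any profile. For small $\eps$, we have $\chi(x_3/\delta)=1$ on the support of $\Psi$, and $I_\eps=\langle\Psi_\eps\rangle$ on the support of $\chi'(x_3/\delta)$. Therefore the field
\[
\Phi_\eps=\Big(\delta^{-1}\chi'(x_3/\delta)\,\langle\Psi_\eps\rangle-\Psi_\eps\,,\ -\chi(x_3/\delta)\dv_hI_\eps\Big)
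\]
is divergence-free. Its support is a compact subset of $G$, so $\eps\cR_\eps^\infty(u_\eps,\Phi_\eps)=0$.

By \eqref{Ibounds}, the first derivatives of $\Phi_\eps$ in $(t,x)$ are sums of terms of three types:
\begin{itemize}
\item[(a)] the term $\delta^{-2}\chi''(x_3/\delta)\langle\Psi_\eps\rangle$, which appears only in $\partial_3\Phi_{\eps,h}$;
\item[(b)] terms bounded by $C(\delta\ell)^{-1}$ and supported in $\{x_3\le C\delta\}$;
\item[(c)] terms bounded by $C\ell^{1/p-2}$ in $L^p(\Omega)$, for $1\le p\le2$.
\end{itemize}
In the convective term, we use \eqref{layer} for (a) and (b), and H\"older's inequality with $p=3/2$ for (c):
\[
\eps\iint|u_\eps|^2|\nabla\Phi_\eps|\le C\eps\big(1+\ell^{-4/3}\big)\int_0^T\|\nabla u_\eps\|^2\le C\eps^{1/18}.
\]
The terms (b) and (c) are $O(\delta^{-1/2}\ell^{-1})$ in $L^2$. After multiplication by $\eps$, they contribute $O(\delta/\ell)=O(\eps^{1/6})$ to the viscous term and to the time derivative. What remains, after the change of variable $x_3=\delta z$, is
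\[
\iint u_{\eps,h}^\perp\cdot\Psi_\eps=\int_0^T\!\!\int_D\langle\Psi_\eps\rangle\cdot\int_0^\infty\big((U_\eps^-)^\perp\chi'+\nu\partial_zU_\eps^-\chi''\big)\,dz+o(1).
\]
Now $\langle\Psi_\eps\rangle\to\langle\one_G\Psi\rangle$ in $L^2$. Using \eqref{trunc}, we obtain
\begin{equation}\label{match}
\iint_Gu_{\eps,h}^\perp\cdot\Psi\to\iint_GY_\chi\cdot\Psi,\qquad Y_\chi(t,x_h):=\int_0^\infty\big((U^-)^\perp\chi'+\nu\partial_zU^-\chi''\big)\,dz.
\end{equation}
The left-hand side does not depend on $\chi$. As $G^0\cup G^-$ projects onto almost all of $(0,\infty)\times D$, neither does $Y_\chi$. We write $Y_\chi=(u^-)^\perp$.

Since $\chi'$ is an arbitrary test function on $(0,\infty)$ with integral one, this is the differential equation in \eqref{ekman}. As $\nu\kappa^2=i$, its only solution with $U^-|_{z=0}=0$ and $\partial_zU^-\in L^2(\R_+)$ is $(1-e^{-\kappa z})u^-$. Moreover, \eqref{match} is the convergence of the horizontal components.

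\medbreak\noindent\textbf{Step 3: the vertical component.}
Now take $\Psi$ scalar in Step 1. Since $\int u_\eps\cdot\nabla I_\eps=0$,
\[
\iint u_{\eps,3}\Psi_\eps=\iint u_{\eps,h}\cdot\nabla_hI_\eps=\iint u_{\eps,h}^\perp\cdot\nabla^\perp I_\eps.
\]
The field $\Phi_\eps=(\chi(x_3/\delta)\nabla^\perp I_\eps,0)$ is an admissible test function, and all its first derivatives are of type (b) or (c). The estimates of Step 2 give $\iint(e_3\times u_\eps)\cdot\Phi_\eps\to0$. By \eqref{layer} and \eqref{Ibounds}, removing the factor $\chi(x_3/\delta)$ changes this integral by $O(\delta/\ell)$. Together with \eqref{trunc}, this shows that $\iint_Gu_{\eps,3}\Psi\to0$.
\end{proof}

It follows that $u_\eps$ converges in $\mathcal D'((0,\infty)\times\Lambda)$ to a horizontal field $u$. This field equals $u^\pm$ on $G^0\cup G^\pm$, $\dot a$ on the solid, and $0$ outside $\Omega$. We extend $u^\pm$ by zero outside $D$. Since the convergence holds across $Z(t)$, incompressibility supplies the boundary conditions.

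\begin{lemma}\label{l:constraint}
For almost every $t$, the fields $u^\pm(t)$ are divergence-free in $\R^2$, and $\int u^\pm(t)\cdot\cU(t)=\|\cU(t)\|^2$.
\end{lemma}

\begin{proof}
As $\dv u=0$ and $u_3=0$, the field $u(t,\cdot,z)$ is divergence-free in $\R^2$ for almost every $(t,z)$. Let $S^z(t)$ be the section of $S(t)$ at height $z$. For almost every $z<z_0$,
\[
u(t,\cdot,z)=u^--(u^--\dot a)\one_{S^z(t)}.
\]
For small $z$ the section is empty, so $\dv u^-=0$. As $z\uparrow z_0$, we have $\one_{S^z(t)}\to\one_{\Sigma(t)}$ pointwise, by \eqref{equator}. Hence $y=(u^--\dot a)\one_{\Sigma(t)}$ is divergence-free too.

Since $y$ has compact support, its mean vanishes, and $\int y\cdot\cU=\dot a\cdot\int y=0$. Moreover $u^--y\in\mathcal A_{\dot a}(t)$, so the minimality of $\cU$ gives $\int(u^--y-\cU)\cdot\cU=0$. We add these two identities. The argument for $u^+$ is the same.
\end{proof}

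\subsection{The work of the towing force}

\begin{prop}\label{p:work}
Let $\varphi$ be a planar lifting of any smooth $\xi$, and let $b_\eps$ be given by \eqref{beps}. Then, for all $T$,
\[
\delta\,\cR^T_\eps(u_\eps,b_\eps)\to\sqrt{\nu/2}\int_0^T\!\!\int_D(u^++u^-)\cdot\varphi.
\]
\end{prop}

\begin{proof}
After multiplication by $\delta$, the terms containing $\partial_tb_\eps$ and $\nabla_hu_\eps:\nabla_hb_\eps$ are $O(\delta^{1/2})$, by \eqref{ubtow}. The convective term tends to zero by \eqref{bterms} and \eqref{small}; this is where the decay of the waves is needed. In the Coriolis term, we replace $\theta_\eps$ by $\theta_\eps-1$. Rescaling near each lid, we find that the limit is
\[
\sum_\pm\int_0^T\!\!\int_D\varphi\cdot\int_0^\infty\big((U^\pm)^\perp(\chi-1)+\nu\partial_zU^\pm\chi'\big)\,dz.
\]
By an integration by parts and \eqref{ekman}, the inner integral equals
\[
\nu\partial_zU^\pm|_{z=0}+(u^\pm)^\perp\int_0^\infty(\chi-1)\,dz=\sqrt{\nu/2}\;u^\pm+C_\chi\,(u^\pm)^\perp,
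\]
where $C_\chi$ is a real constant. Finally, $\int(u^\pm)^\perp\cdot\varphi=0$, because $u^\pm$ is divergence-free in $\R^2$ and $\varphi$ has a smooth compactly supported stream function.
\end{proof}

\subsection{Conclusion: identifying the limit}

\begin{proof}[Proof of Theorem \ref{t:tow}]
We first apply Proposition \ref{p:work} to planar liftings of $0$ with compact time support in $(0,T)$, for which $\cR_\eps^T=0$. Using a countable dense family of them, we find that, for almost every $t$, the field $(u^++u^-)(t)$ is orthogonal to all divergence-free test fields in $D\setminus\ov{\Sigma(t)}$. This domain is Lipschitz, so the $L^2$ closure of those fields consists of all divergence-free fields with zero normal trace \cite[Chapter I, Theorem 1.4]{Te}. In other words, it is $\mathcal A_0(t)$.

Let now $\varphi$ be a planar lifting of $\dot a$. Then $\varphi(t)-\cU(t)\in\mathcal A_0(t)$, and Lemma \ref{l:constraint} gives
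\begin{equation}\label{ident}
\int(u^++u^-)\cdot\varphi=2\|\cU\|^2,\qquad\sum_\pm\|u^\pm\|^2=2\|\cU\|^2+\sum_\pm\|u^\pm-\cU\|^2
\end{equation}
for almost every $t$.

We multiply \eqref{entow}, written with $b=b_\eps$, by $\delta$. The terms at times $0$ and $T$ on the right-hand side tend to zero, by \eqref{ubtow}. Hence, for almost every $T$,
\begin{equation}\label{upper}
\limsup_{\eps\to0}\ \delta\nu\int_0^T\|\nabla u_\eps\|^2\le\sqrt{2\nu}\int_0^T\|\cU\|^2.
\end{equation}
On the other hand, \eqref{ekman} gives $\nu\int_0^\infty|\partial_zU^\pm|^2dz=\sqrt{\nu/2}\,|u^\pm|^2$. By \eqref{resc}, weak lower semicontinuity and \eqref{ident},
\begin{equation}\label{lower}
\liminf_{\eps\to0}\ \delta\nu\int_0^T\|\nabla u_\eps\|^2\ge\sqrt{2\nu}\int_0^T\|\cU\|^2+\sqrt{\nu/2}\sum_\pm\int_0^T\|u^\pm-\cU\|^2.
\end{equation}
Comparing \eqref{upper} and \eqref{lower}, we get $u^+=u^-=\cU$, which proves (1). We also get the limit of the dissipation for almost every $T$, hence for every $T$ by monotonicity.

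The pair $(\partial_zU_\eps^+,\partial_zU_\eps^-)\one_{\{z<1/(2\delta)\}}$ converges weakly in $L^2((0,T)\times D\times\R_+)$. By \eqref{resc} and \eqref{upper}, its norm converges to that of its limit. So the convergence is strong, which proves (2).

Lastly, let $\varphi$ be a planar lifting of a test function $\xi$, with compact time support in $(0,\infty)$. Since $\cU\perp\mathcal A_0(t)$, we have $\int\cU\cdot\varphi=\int\cU\cdot\cU_\xi=M\dot a\cdot\xi$. Proposition \ref{p:work} then gives the limit of $\sqrt\eps\,\mathsf F_\eps$.
\end{proof}

\section{Convergence: the free solids}\label{s:free}

\subsection{Formation of the columns}

We use the following result of DiPerna and Lions (see \cite{DL} and \cite[Theorem 2.4]{L}). Their theory was applied to transported densities in a fast rotation limit in \cite{CF}.

\begin{lemma}\label{l:DL}
On a flat torus, let $v_n\rightharpoonup v$ in $L^2_T(H^1)$ be divergence-free, and let $d_0\in L^\infty$. The problem $\partial_td+\dv(dv)=0$, $d(0)=d_0$, has a unique bounded solution, which is nonnegative if $d_0$ is. The solutions associated with $v_n$ converge to it in $C([0,T];L^q)$ for all $q<\infty$.
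\end{lemma}

We apply it after extending the fields of $V$, by reflection and periodicity, to the torus $\mathbb T=(\R/L\mathbb Z)^3$, where $L$ is a large even integer. Note that $\one_\Omega$ is then a stationary solution.

\begin{proof}[Proof of Theorem \ref{t:col}]
Items (1) and (2), and the fact that $u$ and the $g_i$ are planar, were proved in Section \ref{s:ub}. The planar fields $u(t)$ and $r_i(t)$ agree on $S_i(t)$, hence on the whole column, which is (3). It follows that $\one_{\Sigma_i(t)\times(0,1)}$ solves the transport equation with velocity $u$. Lemma \ref{l:DL} gives (4).
\end{proof}

\subsection{The Coriolis force on the solids}

A test function for the limit configuration is rigid on a neighbourhood of the limit solids. By uniform convergence of the $g_{i,\eps}$, it is admissible in \eqref{weak} for small $\eps$. If it is planar, then \eqref{cancel} gives
\begin{equation}\label{cor}
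\int_\Omega\rho_\eps(e_3\times u_\eps)\cdot\varphi=\sum_i(\rho_i-1)\int_{S_{i,\eps}(t)}u_{\eps,h}^\perp\cdot\varphi.
\end{equation}
So only the non-neutral solids contribute to the singular term. The first step below is the analogue of the $O(\eps)$ bound on density variations due to Fanelli and Gallagher \cite{FG}.

\begin{proof}[Proof of Theorem \ref{t:dyn}]
\textbf{Step 1: the centre of mass.}
Let $\rho_i\ne1$ and $T<T'<T_*$. Choose $\zeta\in C_c^\infty([0,T']\times D)$ equal to $1$ near $\ov{\Sigma_i(t)}$ and to $0$ near the other closed shadows. For $\xi\in\R^2$, set $\varphi=\nabla^\perp(\zeta\,\xi\cdot x_h)$. Then $\varphi=\xi^\perp$ on $S_{i,\eps}(t)$, and \eqref{cor} equals $(\rho_i-1)|S_i|\,\dot c^\eps_{i,h}\cdot\xi$.

We use $\varphi$ in \eqref{weak}, multiplied by monotone time cut-offs converging to $\one_{[0,t]}$, with $t\le T$. By \eqref{enfree}, all terms other than the Coriolis term are bounded uniformly in $\eps$ and $t$. This gives $|(c_{i,h}^\eps(t)-c_{i,h})\cdot\xi|\le C\eps$, which is (1). In particular, $r_i(t)=\omega_i(t)(x_h-c_{i,h})^\perp$ for $t<T_*$.

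\medbreak\noindent\textbf{Step 2: the spin.}
Let $\rho_i\ne1$, $t_0<T_*$ and $q\in\R^3$, and write $y=x-c_i$. The set $\ov{S_i(t_0)}$ lies in $\Omega$ and meets no other closed solid. By cutting off a vector potential, we find a divergence-free $\varphi\in C_c^\infty(\Omega)$ equal to $q\times y$ near this set and to $0$ near the other solids.

We use it in \eqref{weak} with a time cut-off supported near $t_0$, multiply by $\eps$, and let $\eps\to0$. This gives $\int\rho\,(e_3\times u)\cdot\varphi=0$ for almost every $t$ near $t_0$. Since $u$ is planar, \eqref{cancel} lets us replace $\rho$ by $\rho-1$. As $e_3\times r_i=-\omega_iy_h$, we obtain
\[
0=\omega_i\int_{S_i(t)}y_h\cdot(q\times y)=\omega_i\;q\cdot\big(e_3\times J_i(t)e_3\big),\qquad J_i(t):=\int_{S_i(t)}y\otimes y.
\]
The matrix $J_i(t)$ is conjugate to $J_i$ by a rotation about $e_3$. Hence $\omega_i=0$ unless $e_3$ is an eigenvector of $J_i$. This proves (2).

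\medbreak\noindent\textbf{Step 3: taking the limit.}
Let $\varphi$ be as in (3). The only nonzero terms in \eqref{cor} come from non-neutral solids for which $J_i$ is a multiple of $\mathrm{Id}$. Near such a solid, $\varphi=\alpha_i(t)(x_h-c_{i,h})^\perp$, where $\alpha_i$ is smooth and compactly supported in $[0,T_*)$. Therefore
\[
\int_{S_{i,\eps}(t)}u_{\eps,h}^\perp\cdot\varphi=\frac{\alpha_i}2\,\frac d{dt}\int_{S_{i,\eps}(t)}|x_h-c_{i,h}|^2=\frac{\alpha_i|S_i|}2\,\frac d{dt}\big|c_{i,h}^\eps(t)-c_{i,h}\big|^2.
\]
The last equality holds because the second moments of this solid about its centre do not depend on its orientation. We integrate by parts in time and use (1). The time integral of \eqref{cor} is thus $O(\eps^2)$, and the Coriolis term in \eqref{weak} tends to zero.

The convective term converges by Proposition \ref{p:strong}. The other terms converge by the weak convergence of $u_\eps$ in $L^2_T(V)$, the strong convergence of $\rho_\eps$, and the assumptions on the data. Integrating in $x_3$, we obtain \eqref{limit}.
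\end{proof}

\appendix
\section{Appendix -- Existence of weak solutions}

We combine the high viscosity penalisation of \cite{SST}, the rigid projection used in \cite{BCM}, and a retarded mollification of the advecting field.

\begin{prop}
For every $\eps>0$, $u_{0,\eps}\in L^2$ and $f_\eps\in L^2_{\rm loc}(\R_+;L^2)$, the free problem has a finite energy weak solution.
\end{prop}

\begin{proof}
\textbf{Step 1: approximate system.}
Fields of $V$ are extended to $\mathbb T$ as in Section \ref{s:free}. We construct $u_n$ on successive time intervals of length $1/n$. Let $v_n(t)$ be the convolution of $u_n(t-1/n)$ with a radial mollifier of width $1/n$, and let $v_n=0$ for $t<1/n$. On each interval, $v_n$ is known from the previous one. It is smooth in $x$, divergence-free and tangent to $\partial\Lambda$.

Let $\rho^n$ be transported by $v_n$ from $\rho^0$, which we extend by $1$. Let $g_{i,n}$ solve the ordinary differential equation which states that its rigid velocity is the $L^2(g_{i,n}S_i)$-projection of $v_n$ on rigid fields. We define $u_n$ by the linear problem
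\begin{multline*}
\frac d{dt}\int\rho^nu_n\cdot\varphi+\int\Big(-\rho^n(v_n\cdot\nabla\varphi)\cdot u_n+\frac{\rho^n}\eps(e_3\times u_n)\cdot\varphi+\nu\nabla u_n:\nabla\varphi\Big)\\
+\beta\int_\Gamma u_n\cdot\varphi+n\sum_i\int_{g_{i,n}S_i}\DD u_n:\DD\varphi=\int f_\eps\cdot\varphi\qquad(\varphi\in V),
\end{multline*}
with initial momentum $\rho^0u_{0,\eps}$. The density is bounded from above and from below, and it solves the continuity equation with velocity $v_n$. So the Galerkin method gives a solution which satisfies \eqref{enfree}, with the penalty term added on the left.

\medbreak\noindent\textbf{Step 2: the solids.}
After extraction, $u_n$ and $v_n$ converge weakly in $L^2_T(H^1)$ to the same field $u$, and $g_{i,n}\to g_i$ uniformly. By Lemma \ref{l:DL}, $\rho^n\to\rho$ in $C([0,T];L^q)$. The penalty gives $\DD u=0$ on $S_i(t)=g_i(t)S_i$. Hence $u$ equals its rigid projection there, which is $\dot g_i\circ g_i^{-1}$. So $\one_{S_i(t)}$ is transported by $u$. Lemma \ref{l:DL} then yields $\sum_i\one_{S_i(t)}\le\one_\Omega$ and $\rho=1+\sum_i(\rho_i-1)\one_{S_i(t)}$.

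\medbreak\noindent\textbf{Step 3: compactness.}
We argue as in Proposition \ref{p:strong}, with $z_n(t)=u_n(t+\tau_n)-u_n(t)$. After extraction, the penalty shows that, for almost every $t$, any weak limit point $z$ of $(z_n(t))$ is rigid on the $S_i(t)$. The equation, tested with fields supported in $\cF(t)$, and the convergence of $\rho^n$ show that $\curl z=0$ in $\cF(t)$. We must prove that $z=0$, although the solids may now touch the lids.

Relation \eqref{cyl}, with $(v,w)=(z,0)$, remains valid. If $\gamma_k\ne0$, it shows that $E_k$ is, up to a null set, a union of segments parallel to $\gamma_k$ which join the two lids. A rigid field is constant in the direction of its curl, and $z_3=0$ on the lids. So $z_3=0$ on $E_k$, and $\gamma_k$ is vertical. Consequently, $\curl z$ is independent of $x_3$. Then $\partial_3z$ is harmonic in $\Lambda$ and has bounded support, so it vanishes. Thus $z$ is planar, and Lemma \ref{l:planar} gives $z=0$.

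It follows that $u_n\to u$ in $L^2_T(L^2)$. For a test function as in Definition \ref{d:free}, the penalty term vanishes when $n$ is large. We can therefore pass to the limit in the equation and in the energy inequality.
\end{proof}

\end{document}
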